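\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,indentfirst,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\bf Exact Condition for the Third Law in Rotating Anti-de Sitter Black Holes with Scalar Field in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a self-gravitating complex scalar field can make a non-extremal AdS$_3$ black hole extremal in finite time. The third law holds if and only if the potential $V(|\Psi|)$ derives from a globally defined superpotential. If the superpotential exists, the law holds nonlinearly, without symmetry and without the dominant energy condition. If it does not, we construct smooth solutions that take any non-extremal BTZ black hole to an exactly extremal one, so that an eigenvalue of the dual CFT$_2$ becomes zero. For a free massive field, the threshold is the Breitenlohner--Freedman bound, and the law holds at the bound itself. Below it, every extremal black hole of larger entropy can be reached. For a quartic potential, we obtain the critical coupling in closed form.
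\end{abstract}

\section{Introduction}\label{sec1}

Black holes obey laws of the same form as those of thermodynamics \cite{BCH}. The third law states that a non-extremal black hole, recognized by its trapped surfaces, cannot become extremal in finite advanced time \cite{Israel}. Its validity depends on the theory. Kehle and Unger constructed counterexamples with a charged scalar field \cite{KU}, and violations have since been found in vacuum \cite{CGRS,Czimek}. On the other hand, the law holds for supersymmetric black holes when the matter obeys a local mass--charge inequality \cite{Reall,MR}. Thresholds between these behaviors have been studied for Reissner--Nordstr\"om black holes \cite{Schneider,Sharp}.

In three dimensions the question has a direct holographic meaning. The mass and angular momentum of the BTZ black hole \cite{BTZ} fix two Virasoro eigenvalues $n_\text{R}$ and $n_\text{L}$ of the dual CFT$_2$ \cite{BH,Strominger}, one of which vanishes at extremality. Gwak \cite{Gwak} computed the first-order change of the black hole under the flux of a scalar mode of mass $\mu$. This flux is independent of $\mu$, and it drives a near-extremal black hole away from extremality. Gwak concluded that neither eigenvalue can reach zero. McSharry, Reall and Santos \cite{MRS} recently proved a nonlinear third law for BTZ without symmetry, assuming the dominant energy condition. They also showed that extremal BTZ can form in a collapse that has no trapped surfaces.

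The dominant energy condition excludes many scalar fields of holographic interest. In particular, it excludes every field dual to a relevant operator, since such a field has $\mu^2<0$ while respecting the Breitenlohner--Freedman (BF) bound $\mu^2\ell^2\ge-1$ \cite{BF}. In the positive energy theorem, Boucher and Townsend replaced the energy condition by the existence of a superpotential \cite{Boucher,Townsend}. Its global existence is a nontrivial restriction, which has been related to stability and scalar hair \cite{Hertog,AHHM,FHR} and to the Penrose inequality \cite{EN}.

Here we show that a global superpotential is necessary and sufficient for the third law of BTZ. For sufficiency, we combine the spinor method of \cite{Witten,Reall,MRS} with the connection of \cite{Boucher,Townsend}. The proof also removes the assumption of \cite{MRS} that the horizon cross-section has negative ingoing expansion, and it settles the marginally trapped case, which is sketched there. For necessity, we prescribe the scalar field along the event horizon, as in \cite{KU,MRS}. The new step is to obtain the required profile from the breakdown of the differential equation for the superpotential. To our knowledge, the resulting solutions are the first violations of the third law for BTZ by a scalar field.

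Section~\ref{sec2} introduces the model and states the results. Section~\ref{sec3} proves the third law. Sections~\ref{sec4} and~\ref{sec5} construct the counterexamples. Section~\ref{sec6} gives the consequences for the dual CFT$_2$ and the explicit thresholds, and section~\ref{sec7} is a summary.

\section{Rotating AdS$_3$ Black Hole and Superpotential}\label{sec2}

We set $\ell=1$ and consider
\begin{align}\label{action}
S=\frac{1}{8\pi G}\int d^3x\sqrt{-g}\left(\frac R2-\frac12\partial_a\bar\Psi\,\partial^a\Psi-V(|\Psi|)\right),
\end{align}
where $V(s)=-1+\frac12\mu^2s^2+O(s^4)$ is any smooth function of $s^2$. After $\Psi$ is rescaled, the model of \cite{Gwak} is the case with no $O(s^4)$ term. The null energy condition always holds. The dominant energy condition, with the cosmological constant removed from the stress tensor, requires $V\ge-1$.

The BTZ solution has $\Psi=0$ and
\begin{align}\label{btz}
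ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2\Big(d\phi-\frac{j}{r^2}dt\Big)^2,\qquad f=r^2-\cM+\frac{j^2}{r^2},
\end{align}
where $\cM=8GM$ and $j=4GJ$. With $c=3/2G$, the dual eigenvalues are
\begin{align}\label{nRL}
n_\text{R}=\frac{c}{24}(\cM+2j),\qquad n_\text{L}=\frac{c}{24}(\cM-2j).
\end{align}
A non-extremal black hole has $\cM>2|j|$, and its outer radius obeys $r_+^2>|j|$. The extremal black hole of radius $r_e>0$ has $\cM=2j=2r_e^2$, up to $\phi\to-\phi$.

A \emph{superpotential} is a function $W\in C^1[0,\infty)$ such that
\begin{align}\label{W}
V=\tfrac12W'^2-W^2,\qquad W(0)=1,\qquad W'\ge0.
\end{align}
Since $W'(0)=0$, the function $W(|\Psi|)$ is $C^1$ in $\Psi$.

We formulate the third law as in \cite{Reall,MRS}. Let $\Sigma$ be a compact, connected, oriented spacelike surface in a smooth solution. Its boundary consists of a circle $S$ and a nonempty union of circles $T$. We call $T$ \emph{weakly outer trapped} if its future null normal pointing into $\Sigma$ has nonpositive expansion. We call $S$ \emph{extremal} if $\Psi=0$ on $S$ and its metric, null expansions and normal connection are those of some cross-section of the future horizon of extremal BTZ. Here the future null normal pointing out of $\Sigma$ corresponds to the horizon generator.

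\begin{theorem}\label{thm1}
If $V$ has a superpotential, there is no such $\Sigma$ with $S$ extremal and $T$ weakly outer trapped. This remains true if further matter obeying the dominant energy condition is present.
\end{theorem}

\begin{theorem}\label{thm2}
Fix any non-extremal BTZ black hole $(\cM_0,j_0)$, with outer radius $r_+$. Suppose that either
\begin{itemize}
\item[(a)] $V$ has no superpotential and $r_e$ is sufficiently large, or
\item[(b)] $\mu^2<-1$ and $r_e>r_+$.
\end{itemize}
Then there is a smooth solution, evolving from complete two-ended data with compactly supported scalar field, with the following properties. An open region meeting the initial surface is isometric to a part of the black hole $(\cM_0,j_0)$ that contains trapped circles and a piece of its future horizon. After finite advanced time, the solution is exactly extremal BTZ of radius $r_e$ on and outside the event horizon.
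\end{theorem}

The two theorems are connected by the following alternative.

\begin{lemma}\label{lem1}
Either $V$ has a superpotential, or there are $s_*>0$ and $w\in C^1[0,s_*]$ with
\begin{align}\label{w}
w(0)>1,\qquad w'>0,\qquad V<\tfrac12w'^2-w^2,\qquad V(s_*)=-w(s_*)^2.
\end{align}
The second case is impossible if some positive $U\in C^1[0,\infty)$ satisfies $U(0)=1$ and $\frac12U'^2-U^2\le V$. In particular, the two cases exclude each other.
\end{lemma}

\noindent\emph{Proof.} For $\delta>0$, solve
\[
w_\delta'=\sqrt{2(w_\delta^2+V)},\qquad w_\delta(0)=1+\delta,
\]
for as long as $w_\delta^2+V>0$. The right side grows at most linearly in $w_\delta$, so there is no blow-up. If every $w_\delta$ is global, these functions decrease to a limit $W$ as $\delta\downarrow0$. By dominated convergence, $W$ solves the integrated equation, so it satisfies Eq.\,(\ref{W}). Otherwise, $w_\delta^2+V$ reaches zero at a finite $s_*$ for some $\delta$. Then $w=w_\delta-\epsilon(s_*-s)$ satisfies Eq.\,(\ref{w}) for small $\epsilon>0$.

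Suppose that both $U$ and $w$ exist. Then $U(0)<w(0)$ and $U(s_*)^2\ge-V(s_*)=w(s_*)^2$. At the first point where $U=w$, we have $U'\ge w'>0$. This contradicts $\frac12U'^2\le V+w^2<\frac12w'^2$. \hfill$\square$

\section{Third Law with Superpotential}\label{sec3}

\subsection{Spinor Identity}

Let $n$ be the future unit normal of $\Sigma$, $K=\nabla n$ its extrinsic curvature, $D$ its Levi-Civita connection, $\kappa$ its Gauss curvature, and $\Pi=n(\Psi)$. The constraints are
\begin{align}\label{constraints}
\begin{split}
\kappa+\det K&=\varrho\equiv\tfrac12|\Pi|^2+\tfrac12|D\Psi|^2+V,\\
D^kK_{ik}-D_i\operatorname{tr}K&=\cJ_i\equiv\re(\bar\Pi D_i\Psi).
\end{split}
\end{align}
We identify tangent vectors with complex numbers using an oriented orthonormal frame $(e_1,e_2)$, and write $\alpha=\langle De_1,e_2\rangle$. A real two-component spinor is then a section $z$ of a complex line bundle $L$ with $L^2=T\Sigma$. Its square $X=z^2$ is a tangent vector. For a sign $\sigma=\pm1$, we define the real-linear connection
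\begin{align}\label{conn}
\hat\nabla z=dz+\frac i2\alpha z+\frac12b\,\bar z,\qquad b(e)=K(e)+i\sigma We,
\end{align}
where $W=W(|\Psi|)$ and $K$ is regarded as an endomorphism of $T\Sigma$. This connection preserves the form $\im(\bar z_1z_2)$.

To find its curvature, we use $(d\alpha)_{12}=-\kappa$ and $\det b=\det K+W^2$. The momentum constraint gives $(db+i\alpha\wedge b)_{12}=-i\cJ-\sigma DW$. Hence
\[
\hat F_{12}z=-\frac i2(\varrho+W^2)z-\frac12(i\cJ+\sigma DW)\bar z.
\]
The one-form $\vartheta=-\im(\bar z\hat\nabla z)$ therefore obeys
\begin{align}\label{dtheta}
\begin{split}
(d\vartheta)_{12}&=-2\im\big(\overline{\hat\nabla_1z}\,\hat\nabla_2z\big)+\tfrac12\mathcal E,\\
\mathcal E&=(\varrho+W^2)|X|+\langle X,\cJ\rangle+\sigma\langle iX,DW\rangle.
\end{split}
\end{align}
Where $X\ne0$, put $e=X/|X|$ and $e_\perp=i\sigma e$. Let $\Xi=W'(|\Psi|)\Psi/|\Psi|$, with $\Xi=0$ where $\Psi=0$. Then $DW=\re(\bar\Xi D\Psi)$ and $V+W^2=\frac12|\Xi|^2$, so
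\begin{align}
\mathcal E=\tfrac12|X|\left(|\Pi+D_e\Psi|^2+|D_{e_\perp}\Psi+\Xi|^2\right)\ge0.
\end{align}
Further matter obeying the dominant energy condition adds a nonnegative term to $\mathcal E$.

On $\partial\Sigma$, we take $e_1=\nu$ to be the normal pointing out of $\Sigma$ and $e_2=t$ to be the unit tangent. The expansions of $n\pm\nu$ are $\theta_\pm=K_{tt}\pm\alpha(t)$, and the trapping condition is $\theta_-\le0$ on $T$. Write $z=p+iq$ and $\beta=K_{t\nu}-\sigma W$. With a prime denoting the derivative in arc length,
\[
\hat\nabla_tz=\big(p'+\tfrac12\beta p+\tfrac12\theta_-q\big)+i\big(q'-\tfrac12\beta q+\tfrac12\theta_+p\big).
\]
We now impose the Witten equation
\begin{align}\label{witten}
(\hat\nabla_1-i\hat\nabla_2)z=0.
\end{align}
The first term of $(d\vartheta)_{12}$ becomes $|\hat\nabla z|^2$. Stokes' theorem and an integration by parts along the boundary give
\begin{align}\label{identity}
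\int_\Sigma|\hat\nabla z|^2\le\oint_{\partial\Sigma}\Big(2qp'+\beta pq+\tfrac12\theta_-q^2-\tfrac12\theta_+p^2\Big).
\end{align}

\subsection{Extremal Horizon}\label{sec32}

In co-rotating ingoing coordinates, the extremal metric is
\[
ds^2=2\,dv\,dr+2(r^2-r_e^2)\,dv\,d\phi+r^2d\phi^2.
\]
Consider any cross-section $r=r_e$, $v=F(\phi)$. The generator $\partial_v$ has zero expansion and obeys $\nabla_t\partial_v=\mp\partial_v$, according to the orientation of $t$. The other null normal, normalized to have product $-2$ with $\partial_v$, has expansion $2(F_{\phi\phi}-2r_eF_\phi-r_e)/r_e^2$. This differs from $-2/r_e$ by a total derivative. Write $n+\nu=e^h\partial_v$, so that $K_{t\nu}=h'\mp1$, and choose $\sigma=\mp1$. Since $W=1$ on $S$, we have
\begin{align}
\theta_+=0,\qquad\beta=h',\qquad e^h\theta_-=-\frac{2}{r_e}+2\gamma'
\end{align}
for some function $\gamma$ on $S$. In terms of $\tilde p=e^{h/2}p$ and $\tilde q=e^{-h/2}q$, the contribution of $S$ to Eq.\,(\ref{identity}) is
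\begin{align}\label{Sterm}
\oint_S\Big(2\tilde q\,(\tilde p+\gamma\tilde q)'-\frac{\tilde q^2}{r_e}\Big).
\end{align}

We choose $L$ so that $p$ and $q$ are periodic on $S$. This is possible because $T$ is nonempty: twisting $L$ by $-1$ across an arc from $S$ to $T$ reverses the periodicity. We solve Eq.\,(\ref{witten}) with
\begin{align}\label{bc}
\tilde p+\gamma\tilde q=1\ \text{ on }S,\qquad p=0\ \text{ on }T.
\end{align}

For existence, we use the Riemann--Roch theorem with boundary \cite[Theorem C.1.10]{MS}. It states that a real-linear Cauchy--Riemann operator on a complex line bundle, with boundary values in a real line subbundle, is Fredholm. Its index is $\chi(\Sigma)$ plus the Maslov index of the subbundle. We apply this from $W^{2,4}$ to $W^{1,4}$, for which $C^1$ coefficients suffice.

The conjugate of Eq.\,(\ref{witten}) is such an equation for $\bar z\in\bar L$. The homogeneous form of Eq.\,(\ref{bc}) is homotopic to $p=0$. The square of this line is the normal line of $\partial\Sigma$, whose Maslov index in $T\Sigma$ is $2\chi(\Sigma)$. The Maslov index in $\bar L$ is therefore $-\chi(\Sigma)$, and the Fredholm index is zero. For a solution of the homogeneous problem, Eqs.\,(\ref{identity}) and (\ref{Sterm}) give $\hat\nabla z=0$ on $\Sigma$ and $z=0$ on $S$, so $z\equiv0$. The operator is thus invertible, and the problem with Eq.\,(\ref{bc}) has a solution.

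For this solution, the right side of Eq.\,(\ref{identity}) is again $-\oint_S\tilde q^2/r_e+\frac12\oint_T\theta_-q^2\le0$. Hence $\hat\nabla z=0$, and $q=0$ on $S$. It follows that $z$ vanishes nowhere and that $X=z^2$ is normal to both $S$ and $T$. The vector $iX$ is then tangent to all of $\partial\Sigma$. From Eq.\,(\ref{conn}), we have $DX=-|z|^2b$. Because $K$ is symmetric, $\operatorname{div}(iX)=2\sigma W|z|^2$, and
\begin{align}
0=\oint_{\partial\Sigma}\langle iX,\nu\rangle=2\sigma\int_\Sigma W|z|^2.
\end{align}
This contradicts $W\ge1$ and proves Theorem~\ref{thm1}. The last step is a version, intrinsic to $\Sigma$, of the Komar integral argument sketched in \cite{MRS}.

\section{Fluxes on Evolving Horizon}\label{sec4}

We turn to Theorem~\ref{thm2}. It suffices to consider
\begin{align}
ds^2=-2e^\lambda du\,dv+r^2(d\phi+A\,du)^2,\qquad\Psi=e^{i\phi}\psi,
\end{align}
where $\lambda,r,A,\psi$ depend on $(u,v)$. Subscripts denote derivatives, and $\mathcal D\psi=\psi_u-iA\psi$. With $s=|\psi|$, we define
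\begin{align}\label{P}
P=-2V(s)-\frac{2j^2}{r^4}-\frac{s^2}{r^2}.
\end{align}
Reduction on the circle gives the evolution equations
\begin{align}\label{evol}
\begin{split}
r_{uv}&=-\tfrac12e^\lambda rP,\qquad A_v=\frac{2je^\lambda}{r^3},\qquad j_v=-r\im(\bar\psi\psi_v),\\
\lambda_{uv}&=-\re(\bar\psi_v\mathcal D\psi)+e^\lambda\Big(V-\frac{3j^2}{r^4}-\frac{s^2}{2r^2}\Big),\\
2(\mathcal D\psi)_v&=-\frac{r_u\psi_v+r_v\mathcal D\psi}{r}-e^\lambda\Big(\frac1{r^2}+\frac{2ij}{r^3}+\frac{V'(s)}{s}\Big)\psi,
\end{split}
\end{align}
and the constraints
\begin{align}\label{cons}
\begin{gathered}
j_u=r\im(\bar\psi\mathcal D\psi),\qquad r_{uu}-\lambda_ur_u=-r|\mathcal D\psi|^2,\\
r_{vv}-\lambda_vr_v=-r|\psi_v|^2.
\end{gathered}
\end{align}
Differentiation shows that Eq.\,(\ref{evol}) propagates the first two constraints in $v$ and the third in $u$. The mass function is $\cM=r^2+j^2/r^2-|\nabla r|^2$. In a vacuum region with $dr\ne0$, the functions $\cM$ and $j$ are constant and the metric is locally Eq.\,(\ref{btz}), by Birkhoff's theorem \cite{AMZ}.

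The event horizon will be $u=0$. There we set $\lambda=0$, $x=r_v$ and $y=-r_u$, and obtain
\begin{align}\label{H}
r_{vv}=-r|\psi_v|^2,\qquad j_v=-r\im(\bar\psi\psi_v),\qquad y_v=\tfrac12rP.
\end{align}
The profile $\psi(v)$ is free. Since $\cM=r^2+j^2/r^2-2xy$, the exact energy flux is
\begin{align}\label{flux}
\cM_v=\frac{2jj_v}{r^2}+2ry|\psi_v|^2+x\Big(2r(V+1)+\frac{s^2}{r}\Big).
\end{align}
The potential is multiplied by $x$, which vanishes on a stationary horizon. This explains why $\mu$ is absent from the first-order fluxes of \cite{Gwak}.

\subsection{Approach to Extremality}

We call a Lipschitz profile $\psi$ on $[v_-,v_+]$ a \emph{final segment of radius $r_e$} if $\psi(v_+)=0$ and the solution of Eq.\,(\ref{H}) with
\begin{align}\label{end}
r(v_+)=r_e,\qquad x(v_+)=0,\qquad j(v_+)=r_e^2
\end{align}
satisfies
\begin{align}
r>0\ \text{ on }[v_-,v_+],\qquad I\equiv\int_{v_-}^{v_+}\tfrac12rP\,dv>0.
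\end{align}
The functions $r$ and $j$ depend continuously, in the uniform norm, on $\psi\in H^1$. By an arbitrarily small change, we may therefore take a final segment to be smooth and zero near $v_+$.

\begin{lemma}\label{lem2}
(a) If $V$ has no superpotential, there is one real profile that is a final segment for all large $r_e$, with $r/r_e$ independent of $r_e$.

(b) If $\mu^2<-1$, every $r_e>0$ has final segments with $\sup|\psi|$ and $r_e-\min r$ arbitrarily small.
\end{lemma}

\noindent\emph{Proof of (a).} For real $\psi$, we have $j=r_e^2$, and $R=r/r_e$ is independent of $r_e$. Moreover,
\[
\frac{I}{r_e}=I_0-\frac{1}{2r_e^2}\int\frac{\psi^2}{R}\,dv,\qquad I_0=\int R\,(-V-R^{-4})\,dv.
\]
It is enough to obtain $I_0>0$. We build the profile in three pieces from the function $w$ of Eq.\,(\ref{w}).

For the middle piece, we solve
\[
\frac{da}{ds}=\frac{2aB}{w'},\qquad B=w-a,\qquad a(0)=1.
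\]
We have $B(0)>0$, and $dB/ds=w'>0$ at any zero of $B$. Hence $1\le a<w$, and the solution exists on $[0,s_*]$. We define $R$, $\xi$ and $v$ by
\[
R=a^{-1/2},\qquad\frac{d\ln\xi}{ds}=\frac{w'}{B},\qquad\frac{dv}{ds}=-\frac{RB}{w'\xi},\qquad\xi(0)=1,\quad v(0)=0.
\]
The profile $\psi=s(v)$ falls from $s_*$ to $0$ on a finite interval ending at $v=0$. It satisfies $R_v=\xi$ and $\xi_v=-w'^2\xi^2/(RB^2)=-R\psi_v^2$, as Eq.\,(\ref{H}) requires. Using $B_v=(2a-w'^2/B)\xi/R$, we find
\begin{align}\label{key}
\frac{d}{dv}\left(\frac{R^2B^2}{2\xi}\right)=R\big(w^2-\tfrac12w'^2-a^2\big)<R\,(-V-R^{-4}).
\end{align}
Thus the middle piece contributes at least $\frac12(w(0)-1)^2-R_*^2B_*^2/(2\xi_*)$ to $I_0$, where a star denotes the value at $s_*$.

Before this piece, we hold $\psi=s_*$ while $R$ grows linearly, with slope $\xi_*$, from $w_*^{-1/2}$ to $R_*$. Since $V(s_*)=-w_*^2$, the contribution is
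\[
\frac1{\xi_*}\int_{w_*^{-1/2}}^{R_*}(w_*^2R-R^{-3})\,dR=\frac{R_*^2B_*^2}{2\xi_*}.
\]
This cancels the negative term of the middle piece.

These two pieces end with $R=R_v=1$. We append $\psi=\eta^{-1/2}\min(v,\eta-v)$ on $[0,\eta]$ and solve backward from $R(\eta)=1$, $R_v(\eta)=0$. On this interval, $R=\cos(\eta^{-1/2}(\eta-v))$. Hence $R(0)\to1$ and $R_v(0)\to1$ as $\eta\to0$, and the last piece contributes $O(\eta)$. By continuous dependence, $R$ stays positive on the earlier pieces and $\liminf_{\eta\to0}I_0\ge\frac12(w(0)-1)^2>0$.

\medskip
\noindent\emph{Proof of (b).} Take $\psi=\epsilon\Phi$ with $\Phi\in C_c^\infty(0,1)$, and put $k=1/r_e$. Then $r=r_e(1-\epsilon^2r_1)$ and $j=r_e^2(1+\epsilon^2j_1)$ up to $O(\epsilon^4)$, where
\[
(r_1)_{vv}=|\Phi_v|^2,\qquad(j_1)_v=-k\im(\bar\Phi\Phi_v),
\]
and $r_1$, $(r_1)_v$, $j_1$ vanish at $v=1$. Eq.\,(\ref{P}) gives
\[
P=-\epsilon^2\big((\mu^2+k^2)|\Phi|^2+4j_1+8r_1\big)+O(\epsilon^4).
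\]
Integration by parts yields $\int r_1\,dv=\frac12\int v^2|\Phi_v|^2dv$ and $\int j_1\,dv=k\int v\im(\bar\Phi\Phi_v)\,dv$. Therefore
\begin{align}\label{hardy}
I=-\frac{r_e\epsilon^2}{2}\int_0^1\left(|2v\Phi_v+ik\Phi|^2+\mu^2|\Phi|^2\right)dv+O(\epsilon^4).
\end{align}
We choose $\Phi=v^{-(1+ik)/2}\chi(\ln v)$ with real $\chi\in C_c^\infty(-\infty,0)$. The integral becomes $\int(4\chi'^2+(1+\mu^2)\chi^2)$, which is negative for a sufficiently wide $\chi$. Hence $I>0$ for all small $\epsilon>0$. \hfill$\square$

\subsection{Departure from Non-Extremal Black Hole}

In both cases of Theorem~\ref{thm2}, Lemma~\ref{lem2} supplies a final segment with $\min r>r_+$. We now join it to the given black hole.

\begin{lemma}\label{lem3}
If a final segment has $\min r>r_+$, then Eq.\,(\ref{H}) has a smooth solution on an interval $[v_0,v_+]$, with $\psi=0$ near both ends, such that
\begin{itemize}
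\item at $v_0$, we have $(\cM,j)=(\cM_0,j_0)$, $r>r_+$ and $x,y>0$;
\item at $v_+$, Eq.\,(\ref{end}) holds and $y>0$.
\end{itemize}
\end{lemma}

\noindent\emph{Proof.} Take the segment smooth and zero near $v_+$. Choose a regular value in $(0,I)$ of the function $\int_{v_-}^v\frac12rP$, and let $v_1$ be the last point at which it is attained. Then $P(v_1)>0$, and $\int_{v_1}^vrP>0$ for $v>v_1$. Also $x(v_1)>0$, since otherwise $\psi=0$ and $P=0$ on $[v_1,v_+]$. By reparametrizing $\psi$ on a short interval before $v_1$, we make it constant near a point $v_2<v_1$, while keeping $P>0$ and $r>r_+$ on $[v_2,v_1]$. We discard the earlier part. Then
\begin{align}\label{pos}
\int_{v_2}^v\tfrac12rP\,dv>0\qquad\text{for }v_2<v\le v_+.
\end{align}

Before $v_2$, we use $\tau=\ln r$ as the parameter. Any smooth $\psi(\tau)$ determines $x>0$ and $v$ by backward integration of $x_\tau=-|\psi_\tau|^2x$ and $v_\tau=r/x$. With $Q=2xy/r^2$, the remaining equations are
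\begin{align}\label{Q}
j_\tau=-r\im(\bar\psi\psi_\tau),\qquad Q_\tau=-(2+|\psi_\tau|^2)Q+P.
\end{align}
Changing $s=|\psi|$ at fixed phase leaves $j$ constant. Rotating the phase at fixed $s>0$ changes $j$ monotonically by any prescribed amount. Let $(s_2,j_2,\tau_2)$ be the values at $v_2$, and fix a small $s_0>0$. These two moves allow us to follow the path
\begin{align}\label{path}
(s,j):\quad(0,j_0)\to(s_0,j_0)\to(s_0,0)\to(s_1,0)\to(s_1,j_2)\to(s_2,j_2),
\end{align}
where $s_1=s_2$ if $s_2>0$, and $s_1=s_0$ otherwise. We traverse it during $\tau_2-\eta\le\tau\le\tau_2$, with $\psi$ constant near the ends of each move. A constant overall phase makes the junction at $v_2$ smooth.

For small $\eta$, the initial radius exceeds $r_+$. We start $Q$ at the value $Q_0=f/r^2>0$ of the black hole $(\cM_0,j_0)$. Both $Q_0$ and $P$ are bounded independently of $\eta$, whereas $\int|\psi_\tau|^2d\tau\ge s_0^2/\eta$ by the Cauchy--Schwarz inequality. Eq.\,(\ref{Q}) then gives
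\[
|Q(\tau_2)|\le Q_0e^{-s_0^2/\eta}+\eta\sup|P|\longrightarrow0\qquad(\eta\to0).
\]
Since $r(v_2)$ and $x(v_2)$ are fixed, $y(v_2)\to0$. By Eq.\,(\ref{pos}), $y(v_+)>0$ for small $\eta$. The equations for $r$ and $j$ do not involve $y$, so Eq.\,(\ref{end}) still holds exactly. \hfill$\square$

\medskip
If $-2V(s)>s^2/r(v_2)^2$ for $0\le s\le s_2$, then $P>0$ along the path (\ref{path}) for small $s_0$ and $\eta$. Eqs.\,(\ref{Q}) and (\ref{pos}) then give $y>0$ throughout, so no symmetry circle on this horizon is antitrapped. This applies in case (b), and also in case (a) when $V<0$ everywhere.

\section{Solution Reaching Extremal Black Hole}\label{sec5}

It remains to build a spacetime from the data of Lemma~\ref{lem3}. The gluing in \cite{KU} cancels finitely many transverse derivatives of the scalar field and gives solutions of any finite regularity. We leave these derivatives free and cut off the resulting outgoing radiation just inside the horizon. This gives a smooth solution.

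First, we lower $y$ by a small constant, so that $\cM(v_0)=\cM_0+\zeta$ with $\zeta>0$ and all the strict inequalities persist. We extend the data by vacuum slightly before $v_0$. On $v=v_+$, we prescribe
\[
\psi=\lambda=A=0,\qquad j=r_e^2,\qquad r=r_e-y(v_+)u.
\]
These data satisfy the first two constraints in Eq.\,(\ref{cons}).

Eq.\,(\ref{evol}) has a unique smooth solution on a strip $|u|\le\epsilon$, $v_0-\epsilon\le v\le v_+$, by the usual characteristic iteration. Indeed, let $\mathcal U=(r,\lambda,\psi)$, and suppose that $(\mathcal U,\mathcal U_v)$ is uniformly close to its value on $u=0$. Then $j$ is obtained by integration in $v$, and $(r_u,\lambda_u,\mathcal D\psi,A)$ solves a linear inhomogeneous system in $v$ with bounded coefficients. This bounds $\partial_u(\mathcal U,\mathcal U_v)$. Integration in $u$, with the same estimates for differences, gives a contraction for small $\epsilon$. Higher derivatives satisfy linear equations, which gives smoothness. The constraints propagate as noted above.

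Near $v=v_+$, the solution is vacuum with $\cM=2j=2r_e^2$ and $r_u<0$. It is thus a neighborhood of the future horizon of extremal BTZ, and we attach the region $v\ge v_+$ of that spacetime, including its exterior. We choose a spacelike curve in the $(u,v)$ plane that passes through $(0,v_0)$, stays in the strip until $v=v_+$, and continues to infinity in the extremal exterior. The circles over this curve form the outer part of the initial surface.

Let $l$ be the proper distance along the curve, measured inward from $(0,v_0)$, and let a prime denote $d/dl$. After a shift of $\phi$, the induced metric is $dl^2+r^2d\phi^2$. Put $\Pi=e^{i\phi}\varpi$ and $Z=rK_{\hat\phi\hat\phi}$. Then $j=r^2K_{l\hat\phi}$, and Eq.\,(\ref{constraints}) becomes
\begin{align}\label{ode}
r''=K_{ll}Z-\frac{j^2}{r^3}-r\varrho,\qquad Z'=K_{ll}r'-r\re(\bar\varpi\psi'),\qquad j'=r\im(\bar\psi\varpi).
\end{align}
The mass function is $\cM=r^2+j^2/r^2+Z^2-r'^2$. At $l=0$, we have $\psi=0$ and $r'<0$. We keep $K_{ll}$, change the free data $(\psi,\varpi)$ in three steps, and solve Eq.\,(\ref{ode}) inward. Below, $\chi$ is a fixed real bump function on $(0,1)$ with $\int_0^1\chi^2=1$, whose argument is rescaled to the interval in question.
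\begin{enumerate}
\item On $[0,\eta]$, we multiply $\psi$ and $\varpi$ by a rescaled cutoff that equals one near $0$ and zero near $\eta$. Since $\psi(0)=0$, the new data obey $\psi=O(\eta)$ and $\psi',\varpi=O(1)$. Hence $j$ changes by $O(\eta^2)$, and $\cM$ by $O(\eta)$.
\item On $[\eta,2\eta]$, we take $\psi=\eta\chi$ and $\varpi=ic_1\chi$. The change in $j$ is $c_1\eta^2(r(0)+O(\eta))$. By the intermediate value theorem, a bounded real $c_1$ restores $j=j_0$. The mass is still $\cM_0+\zeta+O(\eta)$.
\item On $[2\eta,3\eta]$, we take $\psi=0$ and $\varpi=c_2\eta^{-1/2}\chi$. Now $j$ is constant, $r$ and $Z$ change by $O(\eta)$, and the negative quantity $r'$ changes by $-\frac12r(0)c_2^2+O(\eta)$. For small $\eta$, the intermediate value theorem gives a bounded real $c_2$ for which $\cM=\cM_0$.
\end{enumerate}
Near $l=3\eta$, the data are vacuum, with parameters exactly $(\cM_0,j_0)$ and with $r>r_+$ and $r'<0$. They are therefore induced by a spacelike curve in the exterior of that black hole. We continue this curve across the future horizon, through the trapped region, and out to the second asymptotic end.

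We have obtained smooth, complete initial data with compactly supported scalar field. Their Cauchy development contains the required part of the non-extremal black hole. By uniqueness, it also contains the solution built above in the future domain of dependence of the unmodified data. This domain includes a neighborhood of $u=0$ for $v_0<v\le v_+$. We continue the exterior for $v\ge v_+$ as exact extremal BTZ, so the scalar field vanishes near the conformal boundary. Outgoing rays with $u<0$ reach infinity, and no future causal curve passes from $u\ge0$ to $u<0$. Hence $u=0$ is the event horizon of this end, and Theorem~\ref{thm2} is proved.

These solutions contain exactly the configuration excluded in Theorem~\ref{thm1}. Start from a trapped circle and follow the initial surface outward to an unmodified point with small $u>0$. Then let $u$ decrease slowly to zero while $v$ increases beyond $v_+$, smoothing the corner. The result is a spacelike annulus with trapped inner boundary and extremal outer boundary. Therefore, \emph{the third law holds for the theory (\ref{action}) if and only if $V$ has a superpotential}.

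\section{States in Dual CFT$_2$}\label{sec6}

\subsection{Positivity of Eigenvalues}

Suppose that $V$ has a superpotential. Let $S$ be a symmetry circle with $\theta_-<0$ in a region of the form (\ref{btz}), with no assumption on $(\cM,j)$. Let $T$ be weakly outer trapped, with $\theta_-<0$ at some point. No symmetry is assumed between $S$ and $T$.

We write $n\pm\nu=e^{\pm h}N_\pm$, where $N_\pm$ are rotation-invariant null normals with expansions $\hat\theta_\pm$. Then $\hat\theta_+\hat\theta_-=-f/r^2$ and $\beta=h'+\beta_0$. Here $\beta_0=-j/r^2-\sigma$, if $\Sigma$ is oriented so that $t$ points toward increasing $\phi$. Because $\hat\theta_-<0$, the argument of section~\ref{sec32} solves Eqs.\,(\ref{witten}) and (\ref{bc}) with $\gamma=0$, for either $\sigma$. The integrand on $S$ is $\beta_0\tilde q+\frac12\hat\theta_-\tilde q^2-\frac12\hat\theta_+$. Maximizing over $\tilde q$, we obtain
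\begin{align}
\int_\Sigma|\hat\nabla z|^2+\frac12\oint_T|\theta_-|q^2\le\oint_S\frac{\beta_0^2+\hat\theta_+\hat\theta_-}{2|\hat\theta_-|}=\frac{\pi(\cM+2\sigma j)}{r|\hat\theta_-|}.
\end{align}
The left side is strictly positive, since a nonzero parallel spinor cannot vanish on $T$. By Eq.\,(\ref{nRL}),
\begin{align}
n_\text{R}>0,\qquad n_\text{L}>0.
\end{align}
This is the nonlinear form of the conclusion of \cite{Gwak}, and it extends the corresponding bound of \cite{MRS} beyond the dominant energy condition. Without a superpotential, Theorem~\ref{thm2} instead takes any pair of positive eigenvalues to a pair with $n_\text{L}=0$.

\subsection{Critical Mass and Coupling}

The criterion can be solved explicitly for
\begin{align}
V(s)=-1+\tfrac12\mu^2s^2-\tfrac14g_4s^4,\qquad g_4\in\mathbb R.
\end{align}
If $\mu^2<-1$, the third law fails by Theorem~\ref{thm2}(b). Let $\mu^2\ge-1$, and let $\Delta=1+\sqrt{1+\mu^2}$ be the dimension of the dual operator. For $U=1+\frac12\Delta s^2$, we have
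\[
V-\big(\tfrac12U'^2-U^2\big)=\tfrac14(\Delta^2-g_4)s^4.
\]
By Lemma~\ref{lem1}, a superpotential exists when $g_4\le\Delta^2$.

Suppose instead that $g_4>\Delta^2$ and that a superpotential exists. We write it as $W=1+\frac12s^2H(s)$, with $H\ge0$. Eq.\,(\ref{W}) becomes
\begin{align}\label{Heq}
\big(H+\tfrac12sH'\big)^2=2H+\mu^2+\tfrac12s^2(H^2-g_4).
\end{align}
Near $s=0$, the function $E=W-1+s^2$ satisfies $E'\le C\sqrt E$ by Eq.\,(\ref{W}). Hence $E=O(s^2)$, and $H$ is bounded near zero.

Choose $\Delta_1$ with $\Delta<\Delta_1<\sqrt{g_4}$. The supremum of $(2H+\mu^2)/H^2$ over $H\ge\Delta_1$ is less than one. Eq.\,(\ref{Heq}) thus gives $sH'\le-\epsilon H$, with a fixed $\epsilon>0$, whenever $s$ is small and $H\ge\Delta_1$. If such a point existed, $H$ would be unbounded as $s\downarrow0$. So $H<\Delta_1$ for small $s$. At any point where $H=\Delta_1$, Eq.\,(\ref{Heq}) gives $H'<0$, and therefore $H<\Delta_1$ for all $s$. The right side of Eq.\,(\ref{Heq}) is then negative for large $s$, a contradiction. We conclude that
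\begin{align}\label{threshold}
\text{the third law holds}\quad\Longleftrightarrow\quad\mu^2\ge-1\ \text{ and }\ g_4\le\big(1+\sqrt{1+\mu^2}\big)^2.
\end{align}

For the free field of \cite{Gwak}, Eq.\,(\ref{threshold}) is the BF bound, with equality included. The Cardy entropy equals $\pi r_+/2G$, so Theorem~\ref{thm2}(b) shows that, below this bound, every extremal state of larger entropy is attainable.

Violations require neither a negative mass squared nor a potential unbounded below. For example, a massless field violates the law when $g_4>4$. Eq.\,(\ref{w}) involves $V$ only on $[0,s_*]$, so the violation persists if $V$ is made bounded below by a change at larger $s$.

\section{Summary}\label{sec7}

We found the exact condition under which a complex scalar field with potential $V(|\Psi|)$ respects the third law for the rotating AdS$_3$ black hole. When a global superpotential exists, no cross-section of an extremal BTZ horizon encloses a weakly outer trapped boundary. Moreover, both dual eigenvalues are strictly positive in a BTZ exterior that surrounds a trapped boundary. When no superpotential exists, the breakdown of its defining equation supplies a horizon flux that makes any non-extremal black hole extremal in finite advanced time. For massive and quartic potentials, the condition reduces to Eq.\,(\ref{threshold}). The counterexamples obey the null energy condition and start from a two-sided black hole. We have not addressed the approach to extremality in infinite time.

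\end{document}
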